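# Short proofs of the Mj–Series theorems on limits of limit sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mj and Series proved that Cannon–Thurston maps of geometrically finite Kleinian groups converge uniformly under strong convergence to a geometrically finite group, and pointwise under algebraic convergence with geometrically finite geometric limit. We give short proofs of both theorems. The first comes from examining a shortest counterexample. The second comes from the same argument, a lemma on centralizers, and a geometric series.

## 1. Introduction

As in [MS1], Kleinian groups are discrete torsion-free subgroups of $\mathrm{PSL}_2(\mathbb C)$. An isomorphism is *weakly type-preserving* if it sends parabolics to parabolics. Such an isomorphism between geometrically finite groups induces a continuous equivariant map of limit sets, its *Cannon–Thurston map* [F, Tu].

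**Theorem** (Mj–Series [MS1, Theorems A and B]). *Let $\Gamma$ be a geometrically finite Kleinian group, and let $\rho_n:\Gamma\to G_n$ be weakly type-preserving isomorphisms onto geometrically finite Kleinian groups. Suppose that $\rho_n$ converges algebraically to an isomorphism $\rho:\Gamma\to G$, and that $G_n$ converges geometrically to a geometrically finite group $H$. Let $f_n:\Lambda_\Gamma\to\Lambda_{G_n}$ and $f:\Lambda_\Gamma\to\Lambda_G$ be the Cannon–Thurston maps.*

**(A)** *If $H=G$, then $f_n\to f$ uniformly.*

**(B)** *In all cases, $f_n\to f$ pointwise.*

For elementary $\Gamma$ this is continuity of fixed points, so we assume that $\Gamma$ is non-elementary. Then $\rho$ is automatically injective and weakly type-preserving, and $G$ is geometrically finite (§2), so $f$ exists.

### Previous proofs

Miyachi [Mi] proved uniform convergence for closed surface groups with a lower bound on injectivity radius. The proof in [MS1] uses convergence criteria on Cayley graphs, a uniform bound on the thick parts of the convex cores, ambient quasi-geodesics, and distortion estimates for Margulis tubes. For (B) it also analyses cancellation when words are rewritten in generating sets that depend on $n$.

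Guilloux and Weisman [GW] reproved (A), in all rank-one symmetric spaces, from Weisman's stability theorem for extended geometrically finite representations and its relative automata [W1]. Model manifolds are used in [MS2, Mj] to extend (A) to geometrically infinite limits, and in [MO] to characterize pointwise convergence for quasi-Fuchsian sequences. I know of no second proof of (B) in its full generality.

### What is new

The contribution is the proofs, which use none of the tools just listed. Work in the ball model with centre $o$, write $|u-v|$ for Euclidean distance, and put $\tau_n=\rho_n\rho^{-1}:G\to G_n$. We prove two statements about orbits, from which the theorem follows in §6.

**(A′)** *If $H=G$, then $\sup_{g\in G}|\tau_n(g)o-go|\to0$.*

**(B′)** *If $\gamma_n\in G$ and $\gamma_no\to z$, where $z\in\Lambda_G$ is not a parabolic fixed point of $G$, then $\tau_n(\gamma_n)o\to z$.*

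The proof of (B) in [MS1] takes as input that $H$ is generated by $G$ and limits of powers $\rho_n(p^{m_n})$ of fixed elements $p$. We assume no description of $H$. In particular, $H$ may have cusps that do not come from parabolics of $G$, as happens under iterated Dehn twisting [Th].

Several ideas have classical sources. The induction in §3 is in the spirit of Sullivan's expansion argument [S]; see [Mc, W2] for related stability results that allow non-injective homomorphisms. Mapping the geometric limit back to the approximating groups goes back to [JM]. Lemma 1 and the summation in §5 follow ideas of Floyd [F] and Karlsson [Ka].

### Results quoted

Besides elementary hyperbolic geometry and the existence of the maps in the statement, we use the following.

1. **Geometric finiteness** [BM, B]. A non-elementary geometrically finite group $K$ is finitely presented and has finitely many orbits of parabolic fixed points. The stabilizer of such a point $z$ acts cocompactly on $\Lambda_K\setminus\{z\}$. There is an invariant family of open horoballs centred at these points, missing $o$ and pairwise more than $1$ apart. If $N$ is a closed metric neighbourhood of the convex hull of $\Lambda_K$, then $K$ acts cocompactly on $N$ minus the horoballs.
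2. **Jørgensen's inequality** [J]. If $\langle g,h\rangle$ is discrete and non-elementary, then $|\mathrm{tr}^2g-4|+|\mathrm{tr}[g,h]-2|\ge1$.
3. **Thurston's subgroup theorem** [Mo, Proposition 7.1]. A finitely generated subgroup of a geometrically finite Kleinian group of infinite covolume is geometrically finite.
4. **The thick–thin decomposition and Mostow–Prasad rigidity** (see [Ma]). These serve only to dispose of the case where $H$ is a lattice.

Part (A) needs only 1 and 2.

## 2. Preliminaries

### Geometry of the ball

Let $d$ be hyperbolic distance. Put $|g|=d(o,go)$ and $(u|v)=\frac12\big(d(o,u)+d(o,v)-d(u,v)\big)$. Each side of a triangle lies within $1$ of the union of the other two, and
$$(u|v)\le d(o,[u,v])\le (u|v)+1.\tag{1}$$
The formula $|u-v|=\sinh\frac{d(u,v)}2\big/\big(\cosh\frac{d(o,u)}2\cosh\frac{d(o,v)}2\big)$ gives
$$\tfrac12\big(1-e^{-d(u,v)}\big)e^{-(u|v)}\le|u-v|\le2e^{-(u|v)}.\tag{2}$$
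Since $(gu|go)+(u|g^{-1}o)=|g|$ for every isometry $g$, it follows that
$$|gu-go|\cdot|u-g^{-1}o|\le4e^{-|g|}.\tag{3}$$
By continuity, (3) holds on the closed ball. Also by (2),
$$\text{if } g_n\to g,\ \ u_n\to w\in S^2\ \text{ and } d(u_n,g_nu_n)\text{ is bounded, then } gw=w.\tag{4}$$
In particular, if $g_n\to g$, $h_n$ commutes with $g_n$, and $|h_n|\to\infty$, then $h_n^{\pm1}o$ accumulate only at fixed points of $g$.

### Chains

**Lemma 1.** *Let $K$ be non-elementary and geometrically finite. There are a constant $D=D_K$ and a set $\Sigma_K\subset K$, the union of a finite set and finitely many cosets $Pb$ of parabolic subgroups $P<K$, with the following properties.*

*(a) Every $k\in K$ is the end of a* chain: *a sequence $1=x_0,\dots,x_m=k$ with $x_i^{-1}x_{i+1}\in\Sigma_K$ and $d(x_io,[o,ko])\le D$.*

*(b) For $a,b\in K$, some $x\in K$ with $d(xo,[ao,bo])\le D$ is a product of at most $d(o,[ao,bo])+1$ elements of $\Sigma_K$.*

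*(c) If $z\in\Lambda_K$ is not a parabolic fixed point, infinitely many points of $Ko$ lie within $D$ of $[o,z)$.*

*Proof.* Take the horoballs and a convex set $N\ni o$ as in §1. Choose $D$ so that every point of $N$ outside the horoballs is within $D$ of $Ko$. Say that $x\in K$ *labels* $u\in N$ if $xo$ is within $D$ of $u$ or of a horoball containing $u$. Every point on a segment in $N$ starting at an orbit point has a label $x$ with $xo$ within $D$ of that segment. Indeed, for a point in a horoball, use the place where the segment enters it.

Let $\Sigma_K$ consist of those $s$ such that either $|s|\le2D+1$, or $o$ and $so$ are both within $D+1$ of one horoball $B$. In the second case $B$ and $s^{-1}B$ are among the finitely many horoballs within $D+1$ of $o$. So $\Sigma_K$ has the stated form. If $x$ and $x'$ label points at distance at most $1$, then $x^{-1}x'\in\Sigma_K$.

For (a), cut $[o,ko]$ into pieces of length at most $1$ and label the division points. For (b), do the same with the segment from $o$ to the nearest point of $[ao,bo]$, labelling that point from $[ao,bo]$. For (c), the ray has points outside the horoballs arbitrarily far from $o$. ∎

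### The geometric limit as a group of sequences

To avoid repeated passage to subsequences, fix a non-principal ultrafilter $\omega$ on $\mathbb N$. **For sequences indexed by $n$, limits and the terms "bounded", "constant" and "almost all" refer to $\omega$.** Since $\omega$ is arbitrary, it suffices to prove all our convergence statements in this sense.

Suppose $g_n\in G_n$ and $g_n\to1$. By Jørgensen's inequality, for almost all $n$ the element $g_n$ generates an elementary, hence abelian, group with the image of each generator of $\Gamma$. So $g_n$ is central in $G_n$, and $g_n=1$. Thus a fixed neighbourhood of $1$ meets almost every $G_n$ trivially. Consequently, for each $R$, the number of points of $G_no$ in a ball of radius $R$ has a bound that is uniform over almost all $n$.

Let $G^*$ be the group of all sequences $a=(a_n)$ in $G$, modulo equality for almost all $n$. The elements with $|\tau_n(a_n)|$ bounded form a subgroup. By the previous paragraph and geometric convergence, $a\mapsto\lim\tau_n(a_n)$ maps this subgroup isomorphically onto $H$. We therefore regard
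$$G\le H\le G^*,$$
with $G$ the constant sequences. For $a\in G^*$ put $\lambda(a)=\lim\tau_n(a_n)o$. This point lies on $S^2$ exactly when $a\notin H$.

**Lemma 2.** *Every finitely generated $K$ with $G\le K\le H$ is geometrically finite.*

*Proof.* By Thurston's theorem we may assume that $H$ is a lattice. It then suffices to show that $G$ is a lattice.

Choose a Margulis constant small enough that $o$ is interior to the thick part of $\mathbb H^3$ for $H$. This thick part lies within some distance $R$ of $Ho$. For almost all $n$, the thick part for $G_n$ is connected and contains $o$. If it did not lie within $R+1$ of $G_no$, it would contain a point $u_n$ with $d(u_n,G_no)=d(u_n,o)=R+1$. Then $\lim u_n$ would be thick for $H$ and at distance $R+1$ from $Ho$, which is impossible. So almost every $G_n$ has cocompact thick part and is a lattice.

Fix one such $G_m$. By rigidity, $\rho_n=g_n\rho_mg_n^{-1}$ for isometries $g_n$. Each element of $G_m$ moves the points $g_n^{-1}o$ a bounded distance, and $G_m$ fixes no point of $S^2$. By (4), $g_n$ is bounded. Hence $G$ is conjugate to $G_m$. ∎

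## 3. The shortest counterexample

Let $K$ be non-elementary and geometrically finite, and let $\sigma_n:K\to\mathrm{PSL}_2(\mathbb C)$ be homomorphisms converging pointwise to the inclusion. Assume:

> $(*)$ If $p_n$ lies in a fixed parabolic subgroup of $K$ and $|\sigma_n(p_n)|$ is bounded, then there is $q\in K$ with $\sigma_n(p_n)=\sigma_n(q)$ for almost all $n$.

Call $k\in K$ *$n$-reduced* if it minimizes $|k|$ in its fibre of $\sigma_n$.

**Proposition 3.** $\ \sup\{|\sigma_n(k)o-ko| : k\text{ is }n\text{-reduced}\}\to0$.

*Proof.* Put $D=D_K$. By (2) and discreteness, there is $\delta>0$ such that distinct points $u,v\in Ko$ with $(u|v)\le D$ satisfy $|u-v|\ge3\delta$. Fix $0<\varepsilon<\delta$, and choose $R>2D$ with $(4/\delta+2e^D)e^{-R}<\varepsilon$.

Suppose that for almost all $n$ some $n$-reduced $k_n$ satisfies $|\sigma_n(k_n)o-k_no|>\varepsilon$. Choose it with $|k_n|$ least. Pointwise convergence forces $|k_n|\to\infty$. Let $h_n$ be the first element with $|h_n|\ge R$ in a chain to $k_n$. Choose an $n$-reduced $l_n$ with $\sigma_n(h_nl_n)=\sigma_n(k_n)$. Then
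$$|h_n|+|l_n|\le|h_n|+|h_n^{-1}k_n|\le|k_n|+2D\le|h_nl_n|+2D.\tag{5}$$
So $|l_n|<|k_n|$ and $(l_no|h_n^{-1}o)\le D$. Also $h_nl_n\ne1$. By the choices of $k_n$ and $\delta$,
$$|\sigma_n(l_n)o-l_no|\le\varepsilon,\qquad|l_no-h_n^{-1}o|\ge3\delta.\tag{6}$$

We claim that
$$\lim\sigma_n(h_n)^{\pm1}o=\lim h_n^{\pm1}o.\tag{7}$$
If $|h_n|$ is bounded, then $h_n$ is constant and this is clear. Otherwise, since the predecessor of $h_n$ in the chain lies in a finite set, $h_n=ap_nb$. Here $a,b$ are fixed, $p_n$ lies in a fixed parabolic subgroup $P$, and $|p_n|\to\infty$.

If $|\sigma_n(p_n)|$ were bounded, $(*)$ would give $\sigma_n(aqb\,l_n)=\sigma_n(k_n)$. Then $|k_n|\le|aqb|+|l_n|$, and (5) would bound $|h_n|$. So $|\sigma_n(p_n)|\to\infty$. As $P$ is abelian, (4) shows that $p_n^{\pm1}o$ and $\sigma_n(p_n)^{\pm1}o$ all tend to the fixed point $z$ of $P$. Both sides of (7) therefore equal $az$ for the plus sign and $b^{-1}z$ for the minus sign. This proves the claim.

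By (6) and (7), $|\sigma_n(l_n)o-\sigma_n(h_n)^{-1}o|\ge\delta$ for almost all $n$, and $\lim|\sigma_n(h_n)|\ge R$. Hence (3) gives
$$\lim|\sigma_n(k_n)o-\sigma_n(h_n)o|\le4e^{-R}/\delta.$$
Also $(h_no|k_no)\ge R-D$, so $|h_no-k_no|\le2e^{D-R}$. With (7), these estimates give $\lim|\sigma_n(k_n)o-k_no|<\varepsilon$, a contradiction. ∎

**Proof of (A′).** Take $K=G$ and $\sigma_n=\tau_n$. Every element is $n$-reduced. Condition $(*)$ holds because the sequence $(p_n)$ in it belongs to $H=G$, and so is constant. ∎

A reader interested only in (A) can now go to §6. For (B) we need one more consequence.

**Corollary 4.** *There is $L$ such that the following holds for almost all $n$. If $k\ne1$ is $n$-reduced and $x$ belongs to a chain to $k$, then $d(\sigma_n(x)o,[o,\sigma_n(k)o])\le L$.*

*Proof.* Choose $n$-reduced $a,b$ with $\sigma_n(a)=\sigma_n(x^{-1})$ and $\sigma_n(b)=\sigma_n(x^{-1}k)$. As in (5), $|a|+|b|\le|k|+2D\le|a^{-1}b|+2D$, so $|ao-bo|\ge3\delta$. Whenever the supremum in Proposition 3 is at most $\delta$, we get $|\sigma_n(a)o-\sigma_n(b)o|\ge\delta$. By (1) and (2), $[\sigma_n(a)o,\sigma_n(b)o]$ passes within $L=1+\log(2/\delta)$ of $o$. Apply $\sigma_n(x)$. ∎

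## 4. A convex subgroup of $G^*$

When $H\ne G$, we must enlarge $G$ to obtain $(*)$. We do so by adjoining centralizers, which preserves control of geodesics between points of $Go$.

**Lemma 5.** *For each $D$ there is $R$ with the following property. If $a,b,p,x\in G$, $p\ne1$ and $d(xo,[ao,bo])\le D$, then $xo$ is within $R$ of*
$$E=\langle p\rangle[ao,pao]\ \cup\ \langle p\rangle[bo,pbo].$$

*Proof.* By translating, assume $x=1$. Suppose there are $a_j,b_j,p_j$ as above with $d(o,E_j)>j$. By (1) and (2), each segment making up $E_j$ has Euclidean diameter at most $2e^{1-j}$. So $p_j$ moves each point of the Euclidean closure $\overline{E_j}$ by at most $4e^{1-j}$.

The set $\overline{E_j}$ is connected, because both paths in $E_j$ tend to the attracting (or only) fixed point of $p_j$. Its diameter is at least $|a_jo-b_jo|$, which is bounded below by (2). Along a subsequence, $\overline{E_j}$ converges to a continuum $E_\infty\subset S^2$ with infinitely many points.

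If $p_j$ has a constant subsequence, that element fixes $E_\infty$ pointwise, which is impossible. So we may assume $p_j^{\pm1}o\to w^\pm\in S^2$. Choose $w_j\in\overline{E_j}$ converging to $w\notin\{w^+,w^-\}$. Then $p_jw_j\to w$, whereas (3) gives $p_jw_j\to w^+$. ∎

For $a,b\in G^*$ define
$$I(a,b)=\{x\in G^*: d(x_no,[a_no,b_no])\text{ is bounded}\}.$$
This uses the action of $G$ itself, not $\tau_n$. We have $I(ga,gb)=gI(a,b)$, and $I(a,c)\subset I(a,b)\cup I(b,c)$ by thinness of triangles.

Call a subgroup $A\le G^*$ *convex* if $I(1,a)\subset A$ for all $a\in A$. By these two properties it suffices to check this on generators. The subgroup $G$ is convex, by discreteness.

For $1\ne p\in G^*$, let $C(p)$ be the centralizer of $p$ in $G^*$. It is abelian, because centralizers of non-trivial elements of $G$ are abelian.

**Lemma 6.** *Let $A$ be convex and $1\ne p\in A$.*

*(a) The group $\langle A,C(p)\rangle$ is convex.*

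*(b) Suppose that $A$ contains $C(p)$ and all sequences in $\Sigma_G$. If $h\in G^*$ and $h^{-1}ph\in A$, then $h\in A$.*

*Proof.* (a) Let $c\in C(p)$. Since $I(c,pc)=cI(1,p)$, Lemma 5 gives
$$I(1,c)\subset C(p)\big(I(1,p)\cup I(c,pc)\big)=C(p)I(1,p)\subset C(p)A.$$

(b) Take $R$ from Lemma 5 for $D=D_G$. In a chain to $h_n$ in $G$, let $x_n$ be the first element with $x_no$ within $R$ of $\langle p_n\rangle[h_no,p_nh_no]$. It exists because $h_n$ qualifies. Then
$$x\in C(p)I(h,ph)=C(p)\,h\,I(1,h^{-1}ph)\subset AhA.$$
If $x\ne1$, let $x'_n$ be the predecessor of $x_n$. By Lemma 5, $x'_no$ is within $R$ of $\langle p_n\rangle[o,p_no]$, so $x'\in C(p)I(1,p)\subset A$. As $x'^{-1}x$ is a sequence in $\Sigma_G$, we get $x\in A$. In either case $A$ meets $AhA$, so $h\in A$. ∎

**Proposition 7.** *There is a convex subgroup $A\le G^*$, containing all sequences in $\Sigma_G$, such that:*

*(i) $A$ is generated by $G$ and finitely many groups $C(p)$ with $p\in H$ parabolic;*

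*(ii) $K=A\cap H$ is finitely generated;*

*(iii) $C(p)\subset A$ for every parabolic $p\in K$.*

*Proof.* For a parabolic $p\in H$ fixing $z$, write $C_z=C(p)$. This depends only on $z$, since parabolics fixing $z$ commute and centralizers are abelian. We have $hC_zh^{-1}=C_{hz}$ for $h\in H$.

Call a finite set $Z$ of parabolic fixed points of $H$ *admissible* if $A_Z=\langle G,\ C_z:z\in Z\rangle$ is convex and contains all sequences in $\Sigma_G$. By Lemma 6(a), the fixed points of the parabolic subgroups occurring in $\Sigma_G$ form an admissible set. There are finitely many $H$-orbits of parabolic fixed points, so we can choose an admissible $Z$ meeting as many of them as possible. Put $A=A_Z$. Then (i) holds.

For (iii), let $p\in A\cap H$ be parabolic with fixed point $z$. By Lemma 6(a), $Z\cup\{z\}$ is admissible, so $hz\in Z$ for some $h\in H$. Lemma 6(b), applied to $hph^{-1}\in C_{hz}\subset A$, gives $h\in A$. Hence $C(p)=h^{-1}C_{hz}h\subset A$.

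For (ii), let $K'=\langle G,\ C_z\cap H:z\in Z\rangle\le A\cap H$. It is finitely generated, since each $C_z\cap H$ is an abelian Kleinian group. Write an element $a\in A$ as
$$a=c_1\cdots c_mk,\qquad k\in K',\quad c_i\in C_{z_i},\quad z_i\in K'Z,$$
with $m$ least. Then $z_i\ne z_{i+1}$. Also $c_i\notin H$, since otherwise $c_i\in K'$ could be moved to the right, conjugating the factors it passes.

By (3) and (4), if $c\in C_z\setminus H$ and $\lambda(b)\ne z$, then $\lambda(cb)=z$. Working from right to left, we find that $\lambda(a)=z_1\in S^2$ if $m\ge1$. So $a\in H$ forces $m=0$, and $A\cap H=K'$. ∎

## 5. Proof of (B′)

Fix $A$ and $K$ from Proposition 7, and put $D=D_G$. We will follow the geodesic $[o,\tau_n(\gamma_n)o]$ by a path of group elements, and then sum the Euclidean lengths of its steps in the orbit $Go$.

**Lemma 8.** *There are $L\ge2D+1$ and sets $S_n\subset G$ such that every sequence $s_n\in S_n$ belongs to $A$, and the following holds for almost all $n$. Every $\gamma\in G$ is the end of a sequence $1=x_0,\dots,x_m=\gamma$ of distinct elements with*
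$$x_i^{-1}x_{i+1}\in S_n,\qquad d(\tau_n(x_i)o,[o,\tau_n(\gamma)o])\le L.$$

*Proof.* By Lemma 2, $K$ is geometrically finite, hence finitely presented. Represent its generators by sequences in $G$. The finitely many relations hold for almost all $n$, so we obtain homomorphisms $r_n:K\to G$ with $k=(r_n(k))$ in $G^*$ for each $k\in K$. As $G$ is finitely generated, $r_n$ is the identity on $G$ for almost all $n$.

The homomorphisms $\sigma_n=\tau_nr_n$ converge to the inclusion of $K$. If $p_n$ lies in a fixed parabolic subgroup $P<K$, then $q=(r_n(p_n))$ centralizes $P$, so $q\in A$ by (iii). If also $|\sigma_n(p_n)|$ is bounded, then $q\in A\cap H=K$. This proves $(*)$. It also shows that every sequence in the sets $S_n=r_n(\Sigma_K)$ belongs to $A$.

Given $\gamma\ne1$, choose an $n$-reduced $k\in K$ with $r_n(k)=\gamma$. Apply $r_n$ to a chain to $k$, erase loops, and use Corollary 4. ∎

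Next we measure the time a geodesic spends near $G_no$. Put
$$\varphi_n(u)=\min\big\{1,\max\{0,L+2-d(u,G_no)\}\big\},\qquad t_n(u,v)=\int_{[u,v]}\varphi_n .$$
The function $t_n$ is symmetric, $G_n$-invariant and additive along geodesics. It is $2$-Lipschitz in each variable. Indeed, $\varphi_n$ is $1$-Lipschitz and at most $1$, so polar coordinates about $u$ show that moving $v$ at unit speed changes $t_n(u,v)$ at rate at most
$$1+\int_0^r\frac{\sinh s}{\sinh r}\,ds\le2,\qquad r=d(u,v).$$
For $g\in G$ put $\|g\|_n=t_n(o,\tau_n(g)o)=\|g^{-1}\|_n$.

**Lemma 9.** *(a) For all $a,b\in G$,*
$$\|a\|_n+\|b\|_n-4(\tau_n(a)o\,|\,\tau_n(b)o)-4\ \le\ \|a^{-1}b\|_n\ \le\ \|a\|_n+\|b\|_n+4.$$

*(b) There is $C_0$ such that, for almost all $n$ and every segment $[u,v]$, at most $C_0(t_n(u,v)+1)$ points of $G_no$ lie within $L$ of $[u,v]$.*

*(c) For every $a\in A$, the sequence $\|a_n\|_n$ is bounded.*

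*Proof.* (a) Put $u=\tau_n(a)o$ and $v=\tau_n(b)o$. For the lower bound, split $[u,v]$ at a point within $(u|v)+1$ of $o$. For the upper bound, split it at a point within $1$ of both $[o,u]$ and $[o,v]$. In each case apply the Lipschitz bound.

(b) Project these orbit points to $[u,v]$ and take a maximal $1$-separated set of projections. Since $\varphi_n=1$ within distance $1$ of each projection, this set has at most $t_n(u,v)+1$ elements. The balls of radius $L+1$ about them cover the orbit points in question, and each contains boundedly many by §2.

(c) By (a), the elements with this property form a subgroup, and it contains $G$. So it suffices to treat $c\in C(p)$ with $p\in H$ parabolic.

Suppose $\|c_n\|_n\to\infty$. Then there are $u_n\in[o,\tau_n(c_n)o]$ and $b_n\in G$ such that $d(u_n,\tau_n(b_n)o)\le L+2$ and the distances from $u_n$ to both endpoints tend to infinity. The isometry $\tau_n(p_n)$ moves both endpoints by the bounded amount $|\tau_n(p_n)|$. By convexity of displacement, it moves $u_n$ by no more. Hence $q=b^{-1}pb$ lies in $H$. It is non-trivial and $\mathrm{tr}^2q=\lim\mathrm{tr}^2\tau_n(p_n)=4$, so it is parabolic.

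The points $\lambda(b^{-1})$ and $\lambda(b^{-1}c)$ lie on $S^2$ and are distinct, by (1) and (2). By (4), $q$ fixes both, a contradiction. ∎

**Lemma 10.** *There is $\alpha>0$ such that, for almost all $n$, all $a\in G$ and all $s\in S_n$,*
$$|ao-aso|\le2e^{3-\alpha\|a\|_n}.$$

*Proof.* Let $X_n$ consist of $\Sigma_G$ and all $x\in G$ with $d(xo,[o,so])\le D$ for some $s\in S_n$. By convexity of $A$, every sequence $x_n\in X_n$ belongs to $A$, so $\|x_n\|_n$ is bounded by Lemma 9(c). As the sequence is arbitrary, there is $M$ with $\sup_{x\in X_n}\|x\|_n\le M$ for almost all $n$.

Let $r=d(o,[ao,aso])$. Lemma 1(b) gives a product $x$ of at most $r+1$ elements of $\Sigma_G$ with $a^{-1}x\in X_n$. So $\|a\|_n\le(M+4)(r+2)$ by Lemma 9(a). By (1) and (2), $|ao-aso|\le2e^{1-r}$. Take $\alpha=1/(M+4)$. ∎

**Proof of (B′).** Fix $g\in G$ with $d(go,[o,z))\le D$, and put $\theta_n=(\tau_n(g)o\,|\,\tau_n(\gamma_n)o)$. The estimates below hold for almost all $n$, with constants $C_i$ independent of $g$ and $n$.

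Let $x_0,\dots,x_m$ be the sequence given by Lemma 8 for $\gamma_n$. The function $(u|\cdot)$ is $1$-Lipschitz and non-decreasing along rays from $o$. So $(\tau_n(g)o\,|\,\tau_n(x_i)o)\le\theta_n+L$, and Lemma 9(a) gives
$$\|g^{-1}x_i\|_n\ge\|g\|_n+\|x_i\|_n-4\theta_n-4L-4.$$
The points $\tau_n(x_i)o$ with $\|x_i\|_n\le r$ lie within $L$ of an initial segment $[o,v]$ of $[o,\tau_n(\gamma_n)o]$ with $t_n(o,v)\le r+2L$. By Lemma 9(b) there are at most $C_0(r+2L+1)$ of them. Hence $\sum_ie^{-\alpha\|x_i\|_n}\le C_1$.

Since $\gamma_no\to z$, the segment $[g^{-1}o,g^{-1}\gamma_no]$ has length at least $1$ and passes within $D+1$ of $o$. Using (1), (2) and Lemma 10, we obtain
$$\tfrac14e^{-D-1}\le|g^{-1}o-g^{-1}\gamma_no|\le\sum_{i<m}|g^{-1}x_io-g^{-1}x_{i+1}o|\le C_2\,e^{\alpha(4\theta_n-\|g\|_n)}.$$
Thus $\theta_n\ge\|g\|_n/4-C_3$, and by (2),
$$|\tau_n(g)o-\tau_n(\gamma_n)o|\le C_4\,e^{-\|g\|_n/4}.\tag{8}$$

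By Lemma 1(c), there are distinct $g_1,g_2,\ldots\in G$ with $g_jo$ within $D$ of $[o,z)$. Order them by their projections to the ray. Then $g_jo\to z$, and $g_1o,\dots,g_jo$ lie within $2D$ of $[o,g_jo]$. For fixed $j$ and almost all $n$, the points $\tau_n(g_1)o,\dots,\tau_n(g_j)o$ therefore lie within $L$ of $[o,\tau_n(g_j)o]$. Lemma 9(b) gives $\|g_j\|_n\ge j/C_0-1$.

Put $g=g_j$ in (8) and take the limit in $n$:
$$|g_jo-\lim\tau_n(\gamma_n)o|\le C_5\,e^{-j/(4C_0)}.$$
Letting $j\to\infty$ gives $\lim\tau_n(\gamma_n)o=z$. ∎

## 6. From orbits to limit sets

The image of $f$ is closed and invariant, so it is the whole infinite set $\Lambda_G$. We first note that, for $\gamma_j\in\Gamma$,
$$\gamma_jo\to\xi\in\Lambda_\Gamma\quad\Longrightarrow\quad\rho(\gamma_j)o\to f(\xi).\tag{9}$$
Indeed, any subsequence has a further subsequence along which $\gamma_j^{-1}o\to\xi'$ and $\rho(\gamma_j)^{-1}o\to w'$. Choose $\zeta\in\Lambda_\Gamma$ with $\zeta\ne\xi'$ and $f(\zeta)\ne w'$. By (3), $\gamma_j\zeta\to\xi$ and $|\rho(\gamma_j)o-f(\gamma_j\zeta)|\to0$. This gives (9). The same holds for each pair $\rho_n,f_n$.

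**Proof of (A).** By (9) and (A′),
$$\sup_{\xi\in\Lambda_\Gamma}|f_n(\xi)-f(\xi)|\le\sup_{g\in G}|\tau_n(g)o-go|\to0.\qquad∎$$

**Proof of (B).** Let $\xi\in\Lambda_\Gamma$ and $z=f(\xi)$. Suppose first that $z$ is not a parabolic fixed point of $G$. By (9), there are $\gamma_n\in G$ with $|\gamma_no-z|<1/n$ and $|\tau_n(\gamma_n)o-f_n(\xi)|<1/n$. Then (B′) gives $f_n(\xi)\to z$.

Now suppose that $z$ is fixed by a parabolic $\rho(p)$. We show that $p$ fixes $\xi$. Choose $\xi_j\to\xi$ with $f(\xi_j)\ne z$, for example in the dense orbit of a preimage of a loxodromic fixed point of $G$. Write $\xi_j=p_j\zeta_j$, where $\rho(p_j)$ fixes $z$ and $f(\zeta_j)$ stays in a compact subset of $\Lambda_G\setminus\{z\}$. Along a subsequence, $\zeta_j\to\zeta$ with $f(\zeta)\ne z$. In particular, $p$ does not fix $\zeta$.

The sequence $p_j$ has no constant subsequence, since that would give $f(\xi)\ne z$. As $p_j$ commutes with $p$, the points $p_j^{\pm1}o$ accumulate only at fixed points of $p$, by (4). So (3) shows that $p$ fixes $\xi=\lim p_j\zeta_j$.

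It follows that $\rho_n(p)$ fixes $f_n(\xi)$. Hence $\rho(p)$ fixes $\lim f_n(\xi)$, which must be $z$. ∎

**Remark.** As observed in [MS1], convergence is never uniform when $H\ne G$. To see this directly, take $h=\lim\rho_n(\gamma_n)\in H\setminus G$. Then $\gamma_n^{\pm1}o\to\xi^\pm\in\Lambda_\Gamma$. Uniform convergence would give $hf(\zeta)=\lim f_n(\gamma_n\zeta)=f(\xi^+)$ for every $\zeta\ne\xi^-$, although $f$ has infinite image.
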